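\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,mathrsfs}
\usepackage[left=2.3cm,right=2.3cm,top=2.3cm,bottom=2.3cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\pp}{\mathcal{P}(\mathbb{R}^d)}
\newcommand{\db}{\mathbf{d}_\beta}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\A}[1]{{\bf (#1)}}

\begin{document}

\title[Sharp mean-field rates for stable driven SDEs]{Sharp mean-field convergence rates for non-linear stable driven SDEs, and a phase transition in the super-critical case}
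\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how fast a system of $N$ interacting particles converges to a McKean--Vlasov SDE driven by an $\alpha$-stable process, $\alpha\in(0,2)$. Both the drift and the noise coefficient may depend on the law. They are $\beta$-H\"older continuous with $\alpha+\beta>1$, and the initial law is arbitrary. Fluctuations are of order $N^{-1/2}$ in the whole range. The weak error is of order $N^{-1}$ when $\beta>\frac32(1-\alpha)$. Below this threshold the classical rate fails, and the optimal exponent is $\frac{\beta}{1-\alpha}-\frac12$, even for additive noise, a linear interaction and a smooth test function. The proof combines Schauder estimates for the particle system, uniform in $N$, with a cavity argument.
\end{abstract}

\maketitle

\section{Introduction}

We consider the system of $N$ particles in $\R^d$
\begin{equation}\label{PS}
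X^i_t=\xi^i+\int_0^t b(s,X^i_s,\mu^N_s)\,ds+\int_0^t\sigma(s,X^i_{s^-},\mu^N_{s^-})\,dZ^i_s,\qquad \mu^N_t=\frac1N\sum_{i=1}^N\delta_{X^i_t},
\end{equation}
where the $\xi^i$ are i.i.d.\ with law $\mu\in\pp$ and the $Z^i$ are independent symmetric $\alpha$-stable processes, $\alpha\in(0,2)$. Its expected limit is the non-linear SDE
\begin{equation}\label{MV}
\bar X_t=\xi+\int_0^t b(s,\bar X_s,\mu_s)\,ds+\int_0^t\sigma(s,\bar X_{s^-},\mu_s)\,dZ_s,\qquad \mu_t=[\bar X_t],\quad \mu_0=\mu,
\end{equation}
where $[\,\cdot\,]$ stands for the law of a random variable.

The convergence of \eqref{PS} to \eqref{MV}, or propagation of chaos \cite{Szn91}, is the reason for studying \eqref{MV}. Two rates describe it. For an observable $F:\pp\to\R$, the \emph{fluctuation} $F(\mu^N_t)-F(\mu_t)$ should be of order $N^{-1/2}$, and the \emph{weak error} $\E F(\mu^N_t)-F(\mu_t)$ of order $N^{-1}$. For smooth coefficients we refer to Mischler, Mouhot and Wennberg \cite{MMW15} and to Chassagneux, Szpruch and Tse \cite{CST22}. With a non-degenerate Brownian noise, Chaudru de Raynal and Frikha \cite{CF21} showed that the weak rate $N^{-1}$ survives for H\"older coefficients. Entropy methods give further results in that case \cite{JW18,Lac23,AL26}.

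For stable noise, Frikha, Konakov and Menozzi \cite{FKM21} proved that \eqref{MV} is well posed when $b$, $\sigma$ and their flat derivatives in the measure are $\beta$-H\"older. In the super-critical case $\alpha<1$ they assume $2(1-\alpha)<\beta<\alpha$, which forces $\alpha>2/3$. Deng and Huang \cite{DH24} reached smaller $\alpha$ for $\sigma$ Lipschitz in space. For additive noise, Hao, Ren and Wu \cite{HRW24} and Hao \cite{Hao25} reached the condition $\alpha+\beta>1$. Uniqueness may fail if $\alpha+\beta<1$, even without interaction \cite{TTW74}.

Much less is known about the particle system. Jourdain, M\'el\'eard and Woyczy\'nski \cite{JMW08} treat Lipschitz coefficients and a square integrable noise. El Jeddaoui \cite{ElJ26} obtains the pathwise rate $N^{-1/2}$ for Lipschitz kernels, when the jumps are additive or $\alpha>1$. The work closest to ours is that of Cavallazzi \cite{Cav22}. It gives algebraic rates for H\"older drifts, for additive isotropic noise with $\alpha\in(1,2)$ and initial laws with a moment of order larger than one. For $\alpha<1$, additive noise and a H\"older convolution kernel, convergence without a rate is proved in \cite{HRW24}. To our knowledge, the convergence of \eqref{PS} was open for H\"older coefficients with a law-dependent $\sigma$, and no rate was known for H\"older drifts when $\alpha\le1$.

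We here identify both exponents, for all $\alpha\in(0,2)$ and $\beta\in(0,1)$ with $\alpha+\beta>1$. We work with bounded coefficients in the class of \cite{FKM21}, with one more flat derivative as in \cite{CF21,Cav22}. The fluctuation is always of order $N^{-1/2}$. The exponent of the weak error is
\begin{equation}\label{RATE}
\rr=\begin{cases}1&\text{if }\beta\ge\frac32(1-\alpha),\\[1mm] \dfrac{\beta}{1-\alpha}-\dfrac12&\text{if }1-\alpha<\beta<\frac32(1-\alpha).\end{cases}
\end{equation}
Theorem \ref{THM_UP} gives the upper bound and Theorem \ref{THM_LOW} shows that it cannot be improved. There is thus a second threshold, strictly inside the range of well-posedness, and it has no Brownian counterpart. Below it the exponent decreases continuously from $1$ to $1/2$. If $\alpha\le1/3$, every admissible $\beta<1$ lies below it.

The mechanism is as follows. A drift component $\lambda^{-\beta}\sin(\lambda x)$ creates in the law a Fourier mode of size $\lambda^{1-\alpha-\beta}$, which relaxes in time $\lambda^{-\alpha}$. During that time, the fluctuation of the mean field moves all particles by $N^{-1/2}\lambda^{-\alpha}$. If $\alpha<1$, this displacement reaches the wavelength at $\lambda=N^{1/(2(1-\alpha))}$, and the mode then changes by a fixed proportion. A H\"older interaction feeds this change back with a factor $\lambda^{-\beta}$. The resulting error is $\lambda^{1-\alpha-2\beta}=N^{-\beta/(1-\alpha)+1/2}$.

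The proofs in \cite{CF21,Cav22} use a smooth solution of the Kolmogorov equation on $\pp$. We work instead with the Kolmogorov equation of the particle system, and prove Schauder estimates in one coordinate at a time, with constants independent of $N$. Bounds of order $1/N$ on partial derivatives are familiar for diffusions with smooth data, see e.g.\ \cite{CDJS23}. Ours rest on the frequency-localized maximum principle of Wang and Zhang \cite{WZ11}, which was applied to super-critical SDEs in \cite{SX23,Hao25}. They allow us to remove the feedback of a tagged particle on the others, as in the cavity method of statistical physics \cite{MPV87}. What remains is a linear equation in a random environment, whose response to the environment gives \eqref{RATE}.

Section \ref{SEC_OVERVIEW} contains the assumptions and the main results, and reduces the upper bounds to two propositions. These are proved in Sections \ref{SEC_SCHAUDER} and \ref{SEC_CAVITY}. The lower bound is proved in Section \ref{SEC_LOW}, and two technical lemmas in the Appendix.

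\section{Overview: definitions, assumptions and main results}\label{SEC_OVERVIEW}

Throughout, $T>0$, $\alpha\in(0,2)$ and $\beta\in(0,1)$ are fixed, and
$$\alpha_0:=(1-\alpha)_+,\qquad m:=\alpha\vee1=\alpha+\alpha_0,\qquad \zeta:=\beta-\alpha_0 .$$
Note that $\zeta<\alpha$. We write $\la\mu,h\ra=\int h\,d\mu$, and $\mu^x$ for the empirical measure of a configuration $x$. The symbols $C$ and $\lesssim$ refer to constants that do not depend on $N$, on the time variables or on the initial law.

\medskip\noindent\textbf{The metric and the observables.} Let $\cC^\beta$ be the space of bounded $\beta$-H\"older functions. As in \cite{FKM21}, we equip $\pp$ with the complete metric
$$\db(\mu,\nu)=\sup\{\la\mu-\nu,h\ra:\|h\|_{\cC^\beta}\le1\}.$$

\begin{definition}[Flat derivatives]
A bounded Borel function $\frac{\delta F}{\delta m}$ on $\pp\times\R^d$ is a flat derivative of $F:\pp\to\R$ if, for all $\mu,\mu'$,
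$$F(\mu')-F(\mu)=\int_0^1\Big\la\mu'-\mu,\frac{\delta F}{\delta m}\big(\mu+u(\mu'-\mu)\big)\Big\ra\,du .$$
A flat derivative of $\mu\mapsto\frac{\delta F}{\delta m}(\mu)(y)$ is denoted by $\frac{\delta^2F}{\delta m^2}(\mu)(y,y')$. When both exist, we set
$$\|F\|_*=\sup_\mu\Big(|F(\mu)|+\Big\|\frac{\delta F}{\delta m}(\mu)\Big\|_{\cC^\beta(\R^d)}+\Big\|\frac{\delta^2F}{\delta m^2}(\mu)\Big\|_{\cC^\beta(\R^{2d})}\Big).$$
\end{definition}

\subsubsection*{Non-degeneracy assumptions}
\begin{trivlist}
\item[\A{AC}] The L\'evy measure of $Z$ is $g(z/|z|)|z|^{-d-\alpha}dz$, where $g\ge0$ is even, of class $\cC^2$ on the sphere, and not identically zero.
\item[\A{UE}] The eigenvalues of $\sigma^*\sigma$ stay in a compact subset of $(0,\infty)$.
\end{trivlist}

\subsubsection*{Regularity assumptions on the coefficients}
Let $U$ be any entry of $b$ or $\sigma$.
\begin{trivlist}
\item[\A{H${}_1$}] $U$ is Borel and has a flat derivative. The maps $x\mapsto U(t,x,\mu)$ and $(x,y)\mapsto\frac{\delta U}{\delta m}(t,x,\mu)(y)$ are bounded in $\cC^\beta$, uniformly in $(t,\mu)$.
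\item[\A{H${}_2$}] $\sup_{t,x}\|U(t,x,\cdot)\|_*<\infty$.
\item[\A{L}] $\alpha+\beta>1$, that is, $\zeta>0$.
\end{trivlist}
We denote these five assumptions by \A{A${}_S$}. Conditions \A{H${}_1$} and \A{H${}_2$} hold for instance if $U$ is a smooth function of finitely many integrals $\int K(t,x,y)\mu(dy)$, with $K$ bounded in $\cC^\beta(\R^{2d})$ uniformly in $t$.

\medskip\noindent\textbf{The family of mean-field operators.} It is convenient to treat drift and jumps together. Let $\Theta$ be the disjoint union of $\{1,\dots,d\}$ and $\R^d\setminus\{0\}$. Let $\Lambda$ be the counting measure on the first part and $|z|^{-d-\alpha}dz$ on the second. Set
$$D_qf=\partial_qf\quad(1\le q\le d),\qquad D_zf=\tfrac12\big(f(\cdot+z)+f(\cdot-z)\big)-f\quad(z\neq0).$$
After a change of variables in the L\'evy measure, the generator of \eqref{MV} with the law frozen at $\mu$ reads $\int_\Theta c(t,x,\mu,\vartheta)D_\vartheta\,\Lambda(d\vartheta)$, where
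$$c(t,x,\mu,q)=b_q(t,x,\mu),\qquad c(t,x,\mu,z)=\frac{g(\sigma^{-1}z/|\sigma^{-1}z|)\,|z|^{d+\alpha}}{|\sigma^{-1}z|^{d+\alpha}\,|\det\sigma|},\quad\sigma=\sigma(t,x,\mu).$$
The last expression is a $\cC^2$ function of $\sigma$ and is homogeneous of degree $0$ in $z$. By the chain rule, $c$ satisfies \A{H${}_1$} and \A{H${}_2$} uniformly in $\vartheta$. We will often omit $\vartheta$.

For $G:(\R^d)^N\to\R$ and $a\in(0,1)$, put
$$[G]_{i,a}=\sup\Big\{\frac{|G(x)-G(x')|}{(|x_i-x_i'|\wedge1)^a}:\ x\ne x',\ x_l=x'_l\text{ for }l\neq i\Big\}.$$

\begin{definition}[Admissible coefficients]\label{DEF_ADM}
Let $K\ge1$. Borel functions $c_i:[0,T]\times(\R^d)^N\times\Theta\to[-K,K]$, $1\le i\le N$, are \emph{admissible} if:
\begin{enumerate}
\item[(a)] $z\mapsto c_i(t,x,z)$ is even and non-negative, and $\int_{R<|z|<2R}c_i(t,x,z)|z|^{-d}dz\ge1/K$ for all $R>0$;
\item[(b)] $[c_i(t,\cdot,\vartheta)]_{l,\beta}\le K(\mathbf 1_{i=l}+1/N)$ for all $i,l,t,\vartheta$.
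\end{enumerate}
The associated operator is $\sL_t=\sum_{i=1}^N\int_\Theta c_i(t,x,\vartheta)D^i_\vartheta\,\Lambda(d\vartheta)$, where $D^i_\vartheta$ acts on $x_i$.
\end{definition}

System \eqref{PS} corresponds to $c_i(t,x)=c(t,x_i,\mu^x)$. These coefficients are admissible with a constant $K$ independent of $N$, by \A{AC}, \A{UE} and \A{H${}_1$}. Equations \eqref{PS} and \eqref{MV} are understood as martingale problems, with test functions in $\cC^2_b$. We check below that both are well posed.

\begin{theorem}[\textbf{Rates of convergence}]\label{THM_UP}
Assume \A{A${}_S$}. Let $r=1$ if $\beta>\frac32(1-\alpha)$, and let $r$ be any number in $(\frac12,\rr)$ otherwise. There is a constant $C$ such that, for all $\mu\in\pp$, $N\ge2$, $t\in(0,T]$ and $\|F\|_*\le1$,
\begin{align}
\E\exp\Big(\frac NC\,\big|F(\mu^N_t)-F(\mu_t)\big|^2\Big)&\le2,\label{FLUCT}\\
\big|\E F(\mu^N_t)-F(\mu_t)\big|&\le C\,t^{-\zeta/\alpha}N^{-r}.\label{WEAK}
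\end{align}
\end{theorem}

The orders $N^{-1/2}$ and $N^{-1}$ are already attained by independent particles: take $F(\mu)=\la\mu,h\ra$ and $F(\mu)=\la\mu,h\ra^2$. The exponent $\rr<1$ is optimal as well.

\begin{theorem}[\textbf{Failure of the rate $1/N$}]\label{THM_LOW}
Assume $1-\alpha<\beta<\frac32(1-\alpha)$. Let $Z$ be isotropic and $\sigma=I$. There are an initial law and a drift $b$, affine in the measure, such that \A{A${}_S$} holds and the following is true. If $d\ge2$, then for $h(x)=\sin x_2$,
$$\E h(X^1_1)-\la\mu_1,h\ra\ge\frac{N^{-\rr}}{\log N}\qquad\text{for infinitely many }N.$$
In every dimension $d\ge1$, there are $t_*,c_*>0$ such that $\sup_{t\in[t_*,1]}\db([X^1_t],\mu_t)\ge c_*N^{-\rr}$ for infinitely many $N$.
\end{theorem}

\begin{corollary}[Propagation of chaos]
In the setting of Theorem \ref{THM_UP}, for $k\le N$ and $\varphi\in\cC^\beta(\R^{dk})$,
$$\big|\E\varphi(X^1_t,\dots,X^k_t)-\la\mu_t^{\otimes k},\varphi\ra\big|\le C\|\varphi\|_{\cC^\beta}\,k^2\,t^{-\zeta/\alpha}N^{-r}.$$
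\end{corollary}

\begin{proof}
Apply \eqref{WEAK} to $F(\mu)=\la\mu^{\otimes k},\varphi\ra$, for which $\|F\|_*\lesssim k^2\|\varphi\|_{\cC^\beta}$. By exchangeability, $\E F(\mu^N_t)$ differs from $\E\varphi(X^1_t,\dots,X^k_t)$ by at most $k^2\|\varphi\|_\infty/N$.
\end{proof}

The proof of Theorem \ref{THM_UP} relies on two propositions. The first one is proved in Section \ref{SEC_SCHAUDER}.

\begin{prop}[Stability and concentration, uniformly in $N$]\label{PROP_STAB}
Assume \A{L} and let $a\in(\alpha_0,\beta]$. The martingale problem for any admissible operator is well posed. There are $C$ and $\theta\in(0,1)$, depending only on $(d,\alpha,\beta,a,K,T)$, with the following properties.
\begin{enumerate}
\item[(i)] If $X,\tilde X$ have admissible coefficients $(c_i),(\tilde c_i)$ and the same initial law, then
$$|\E G(X_t)-\E G(\tilde X_t)|\le C\sum_{i=1}^N[G]_{i,a}\int_0^t(t-s)^{-\theta}\max_l\|c_l(s)-\tilde c_l(s)\|_\infty\,ds .$$
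\item[(ii)] If $X^1_0,\dots,X^N_0$ are independent and $[G]_{i,a}\le M/N$ for all $i$, then
$$\E\exp\Big(\frac{N}{CM^2}|G(X_t)-\E G(X_t)|^2\Big)\le2 .$$
\end{enumerate}
\end{prop}

In particular \eqref{PS} is well posed and its solution is exchangeable. Since $|c(t,x,\nu)-c(t,x,\nu')|\lesssim\db(\nu,\nu')$, part (i) with $N=1$ also gives the well-posedness of \eqref{MV}. Indeed, the map that sends a continuous flow of measures to the marginals of the corresponding linear equation is a contraction for the distance $\sup_te^{-Rt}\db$, if $R$ is large.

To state the second proposition, write $\hat x=(x_2,\dots,x_N)$. The \emph{cavity system} $\tilde X$ has initial law $\mu^{\otimes N}$ and the admissible coefficients $\tilde c_i(t,x)=c(t,x_i,\mu^{\hat x})$, $1\le i\le N$. In this system particle $1$ does not act on the others. As $|c_i-\tilde c_i|\lesssim1/N$, Proposition \ref{PROP_STAB} gives
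\begin{equation}\label{CAVITY}
|\E G(X_t)-\E G(\tilde X_t)|\lesssim\frac1N\sum_{i=1}^N[G]_{i,\beta}.
\end{equation}
Let $\tilde\mu_t$ be the empirical measure of $(\tilde X^2_t,\dots,\tilde X^N_t)$ and set
$$\bar c(t,y):=\E\,c(t,y,\tilde\mu_t).$$
This is an admissible one-particle coefficient. We denote by $\nu_t=\nu^N_t$ the marginals of the corresponding process started from $\mu$.

We call $G:\R^d\times(\R^d)^{N-1}\to\R$ \emph{tame of size $M$} if, whenever $\hat x$ and $\hat x'$ differ only in the coordinate $l$,
\begin{equation}\label{TAME}
\|G(\cdot;\hat x)\|_{\cC^\beta}\le M,\qquad\|G(\cdot;\hat x)-G(\cdot;\hat x')\|_{\cC^\beta}\le\frac MN,\qquad\|G(\cdot;\hat x)-G(\cdot;\hat x')\|_\infty\le\frac MN(|x_l-x_l'|\wedge1)^\beta .
\end{equation}
Finally, with $r$ as in Theorem \ref{THM_UP}, put
$$e_N(t):=\min\big(N^{-1/2},\,t^{-\zeta/\alpha}N^{-r}\big).$$
We have $1/N\lesssim e_N(t)$. Since $\zeta<\alpha$, we also have
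\begin{equation}\label{EN}
\int_0^t(t-s)^{-\theta}e_N(s)\,ds\lesssim e_N(t)\qquad\text{for every }\theta<1.
\end{equation}

\begin{prop}[Decoupling of a tagged particle]\label{PROP_DEC}
Assume \A{AC}, \A{UE}, \A{H${}_1$} and \A{L}. If $G$ is tame of size $M$, then
$$\big|\E G(X^1_t;X^2_t,\dots,X^N_t)-\E\la\nu_t,G(\cdot;X^2_t,\dots,X^N_t)\ra\big|\lesssim M\,e_N(t).$$
\end{prop}

The proof is given in Section \ref{SEC_CAVITY}.

\begin{proof}[Proof of Theorem \ref{THM_UP}]
We first compare $\mu^N_t$ with $\nu_t$, through an interpolation also used in \cite{JT21}. Let $\|F\|_*\le1$ and
$$\eta_k=\frac1N\sum_{l\le k}\delta_{X^l_t}+\Big(1-\frac kN\Big)\nu_t,\qquad0\le k\le N.$$
As the second flat derivative is bounded,
$$F(\eta_k)-F(\eta_{k-1})=\frac1N\Big\la\delta_{X^k_t}-\nu_t,\frac{\delta F}{\delta m}(\eta_{k-1})\Big\ra+O(N^{-2}).$$
The quantity $\frac{\delta F}{\delta m}(\eta_{k-1})(y)$, as a function of $y$ and of the particles other than $k$, is tame of bounded size. Indeed, moving a particle from $x_l'$ to $x_l$ changes it by $1/N$ times an average of terms $\frac{\delta^2F}{\delta m^2}(\eta)(y,x_l)-\frac{\delta^2F}{\delta m^2}(\eta)(y,x'_l)$. We apply Proposition \ref{PROP_DEC} with particle $k$ as the tagged one, which exchangeability allows, and sum over $k$:
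\begin{equation}\label{TO_NU}
|\E F(\mu^N_t)-F(\nu_t)|\lesssim e_N(t).
\end{equation}

Next we compare $\nu_t$ with $\mu_t$. By \eqref{CAVITY}, $\bar c(t,y)=\E c(t,y,\mu^N_t)+O(1/N)$. By \A{H${}_2$}, we may apply \eqref{TO_NU} to $c(t,y,\cdot)$. Hence
$$|\bar c(t,y)-c(t,y,\mu_t)|\lesssim e_N(t)+\db(\nu_t,\mu_t).$$
Proposition \ref{PROP_STAB}(i), for one particle, now yields
\begin{equation}\label{CLOSE}
\db(\nu_t,\mu_t)\lesssim\int_0^t(t-s)^{-\theta}\big(e_N(s)+\db(\nu_s,\mu_s)\big)\,ds .
\end{equation}
The singular Gronwall lemma \cite[Lemma 7.1.1]{Hen81} and \eqref{EN} give $\db(\nu_t,\mu_t)\lesssim e_N(t)$. With \eqref{TO_NU} we obtain $|\E F(\mu^N_t)-F(\mu_t)|\lesssim e_N(t)$, which contains \eqref{WEAK}. This error is also $O(N^{-1/2})$ uniformly in $t$. Since $G(x)=F(\mu^x)$ satisfies $[G]_{i,\beta}\lesssim1/N$, \eqref{FLUCT} follows from Proposition \ref{PROP_STAB}(ii).
\end{proof}

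\begin{remark}[On the assumptions]\
\begin{itemize}
\item Assumption \A{H${}_2$} is only needed for the rates. Without it, we still have $\sup_{t\le T}\E\,\db(\mu^N_t,\mu_t)\to0$. Indeed, the two propositions give $\E|\la\mu^N_t-\nu_t,h\ra|\lesssim N^{-1/2}\|h\|_{\cC^\beta}$. The laws $[X^1_t]$ and $\nu_t$ are tight, uniformly in $(t,N)$, because the coefficients are bounded. The Arzel\`a--Ascoli theorem then shows that $\chi_N:=\sup_t\E\,\db(\mu^N_t,\nu_t)\to0$, and \eqref{CLOSE} holds with $\chi_N+1/N$ in place of $e_N$.
\item The range of exponents of \cite{FKM21} lies above the threshold $\frac32(1-\alpha)$, so the weak rate is $1/N$ there.
\item We do not treat unbounded drifts, which \cite{FKM21} allows, or singular spectral measures. For $\beta\le\frac32(1-\alpha)$, the exponent in \eqref{WEAK} is arbitrarily close to $\rr$, and we do not claim that $\rr$ itself is attained.
\end{itemize}
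\end{remark}

\section{Sensitivity of the particle semi-group with respect to one coordinate}\label{SEC_SCHAUDER}

In this section we prove Proposition \ref{PROP_STAB}, together with a smoothing estimate needed later.

\subsection{Notation and a maximum principle}
Let $\Delta_j$, $j\ge-1$, be the Littlewood--Paley blocks on $\R^d$, with even kernels $\phi_j$; see \cite{BCD11}. For $j\ge0$, the spectrum of $\Delta_jf$ lies in $\mathcal A_j=\{2^{j-1}\le|\xi|\le2^{j+1}\}$. For $a\in\R$ put $\|f\|_a=\sup_j2^{ja}\|\Delta_jf\|_\infty$. This is equivalent to the H\"older norm when $a\in(0,2)\setminus\{1\}$. For $\bar m\in(m,2)$ and $a\in\R$,
\begin{equation}\label{DTHETA}
\|D_\vartheta f\|_\infty\lesssim w(\vartheta)\|f\|_{\bar m},\qquad\|D_\vartheta f\|_a\lesssim w(\vartheta)\|f\|_{a+\bar m},
\end{equation}
where $w(q)=1$ and $w(z)=1\wedge|z|^{\bar m}$. Note that $\int w\,d\Lambda<\infty$.

For $V$ on $(\R^d)^N$, let $\osc_iV$ be the largest variation of $V$ when only $x_i$ changes. With $\Delta^i_j$ acting on $x_i$, set
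$$|V|_{i,a}=\osc_iV+\sup_{j\ge0}2^{ja}\|\Delta_j^iV\|_\infty,\qquad a>0 .$$
This seminorm controls the norm $\|\cdot\|_a$ of each section $x_i\mapsto V(x)$ up to an additive constant. Hence $\|D^i_\vartheta V\|_\infty\lesssim w(\vartheta)|V|_{i,\bar m}$. Also $|V|_{i,a}\lesssim[V]_{i,a}$ for $a<1$.

We call admissible coefficients \emph{regular} if all their $x$-derivatives are bounded, and $c_i(t,x,z)=1$ for $z$ in a fixed neighbourhood of $0$. Then $\sL$ is the generator of an SDE with smooth drift and additive noise, plus an operator which is bounded on every $\cC_b^k$. So, for $G\in\cC_b^\infty$, the backward equation
\begin{equation}\label{BACK}
\partial_\tau V_\tau=\sL_{t-\tau}V_\tau,\qquad V_0=G,\qquad0\le\tau\le t,
\end{equation}
has a solution which is Lipschitz in $\tau$ with values in every $\cC^k_b$. The next lemma adapts \cite{WZ11} and is proved in the Appendix.

\begin{lem}\label{LEM_MAX}
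Let $\sL$ have the form given in Definition \ref{DEF_ADM}, with bounded coefficients and non-negative jump coefficients. Let $v$ be Lipschitz in $\tau$ with values in $\cC_b^2$ and solve $\partial_\tau v=\sL_{t-\tau}v+R$. Then
$$\|v_\tau\|_\infty\le e^{-\kappa\tau}\|v_0\|_\infty+\int_0^\tau e^{-\kappa(\tau-s)}\|R_s\|_\infty\,ds$$
with $\kappa=0$. If the coefficients are admissible and, for some $i$ and $j\ge0$, all sections $x_i\mapsto v_\tau(x)$ have spectrum in $\mathcal A_j$, one may take $\kappa=c_02^{\alpha j}$, where $c_0=c_0(d,\alpha,K)>0$.
\end{lem}

\subsection{Schauder estimates uniform in the number of particles}

\begin{prop}\label{PROP_SCHAUDER}
Let $a\in(\alpha_0,\beta]$ and $m<\bar m<2\wedge(\alpha+a)$, and set $\theta=(\bar m-a)/\alpha<1$. For regular coefficients and $G\in\cC_b^\infty$, the solution of \eqref{BACK} satisfies
\begin{equation}\label{SCHAUDER}
\osc_iV_\tau+\tau^\theta|V_\tau|_{i,\bar m}\le CM_i,\qquad M_i:=|G|_{i,a}+\frac1N\sum_{l=1}^N|G|_{l,a},
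\end{equation}
where $C$ depends only on $(d,\alpha,\beta,a,\bar m,K,T)$.
\end{prop}

\begin{proof}
Put $u_i(\tau)=|V_\tau|_{i,\bar m}$ and $\bar u=\frac1N\sum_lu_l$.

\emph{High frequencies.} For $j\ge0$, $v=\Delta^i_jV$ solves $\partial_\tau v=\sL v+R$ with
$$R(x)=\sum_{l=1}^N\int_\Theta\int_{\R^d}\phi_j(y)\big(c_l(x-y^{(i)},\vartheta)-c_l(x,\vartheta)\big)D^l_\vartheta V(x-y^{(i)})\,dy\,\Lambda(d\vartheta).$$
Here $y^{(i)}$ has $y$ in the $i$-th coordinate and $0$ elsewhere. By Definition \ref{DEF_ADM}(b), $\|R\|_\infty\lesssim2^{-j\beta}(u_i+\bar u)$. Lemma \ref{LEM_MAX} gives
\begin{equation}\label{HIGH}
\|\Delta^i_jV_\tau\|_\infty\lesssim e^{-c_02^{\alpha j}\tau}2^{-ja}|G|_{i,a}+2^{-j\beta}\int_0^\tau e^{-c_02^{\alpha j}(\tau-s)}(u_i+\bar u)(s)\,ds .
\end{equation}

\emph{Oscillation.} Let $x'$ be $x$ with $x_i$ replaced by a new variable $y$, and let $W(x,y)=V(x)-V(x')$. Then $\partial_\tau W=\sL'W+R'$. The operator $\sL'$ acts on each $x_l$ with the coefficient $c_l(x)$ and on $y$ with the coefficient $c_i(x')$, and
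$$R'=\sum_{l\ne i}\int_\Theta\big(c_l(x,\vartheta)-c_l(x',\vartheta)\big)D^l_\vartheta V(x')\,\Lambda(d\vartheta).$$
Again by (b), $|R'|\lesssim\bar u$. Lemma \ref{LEM_MAX} with $\kappa=0$ gives
\begin{equation}\label{LOW}
\osc_iV_\tau\le\osc_iG+C\int_0^\tau\bar u(s)\,ds .
\end{equation}

\emph{Conclusion.} Multiply \eqref{HIGH} by $2^{j\bar m}$ and use $2^{j(\bar m-a)}e^{-c_02^{\alpha j}s}\lesssim s^{-\theta}$ and $a\le\beta$. Together with \eqref{LOW}, this yields
$$u_i(\tau)\lesssim\tau^{-\theta}|G|_{i,a}+\int_0^\tau(\tau-s)^{-\theta}(u_i+\bar u)(s)\,ds .$$
All $u_i$ are bounded a priori. Averaging over $i$ and applying Gronwall's lemma gives $\bar u(\tau)\lesssim\tau^{-\theta}\frac1N\sum_l|G|_{l,a}$. A second application gives $u_i(\tau)\lesssim\tau^{-\theta}M_i$. The bound on the oscillation follows from \eqref{LOW}.
\end{proof}

\subsection{Proof of Proposition \ref{PROP_STAB}}
Given admissible $(c_i)$, define $(c_i^n)$ by mollifying in $x$ at scale $1/n$ and then replacing the value by $1$ for $|z|\le1/n$. These coefficients are regular, and admissible with a constant depending only on $K$, $d$ and $\beta$. For fixed $N$,
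\begin{equation}\label{APPROX}
\sup_{i,t,x}\int_\Theta|c_i-c_i^n|(t,x,\vartheta)\,w(\vartheta)\,\Lambda(d\vartheta)\underset{n\to\infty}{\longrightarrow}0 .
\end{equation}

\emph{Well-posedness.} The laws of the processes $X^{(n)}$ generated by $\sL^n$ are tight, since the coefficients are bounded. By \eqref{APPROX} and the continuity of the coefficients in $x$, every limit point solves the martingale problem for $\sL$. Conversely, let $X$ be any solution started at time $s$. Let $V^n$ solve \eqref{BACK} for $\sL^n$, with $G\in\cC_b^\infty$. Then
\begin{equation}\label{ITO}
\E G(X_t)-\E V^n_{t-s}(X_s)=\int_s^t\E\big[(\sL_u-\sL^n_u)V^n_{t-u}(X_u)\big]\,du .
\end{equation}
The right-hand side tends to $0$ by \eqref{SCHAUDER} and \eqref{APPROX}, uniformly in the initial law. So the one-dimensional marginals are unique, and uniqueness follows \cite[Theorem 4.4.2]{EK86}.

It also follows that $V^n_{t-s}$ converges uniformly to $P_{s,t}G$, where $P_{s,t}$ denotes the transition operator of $\sL$. Thus $P_{s,t}G$ satisfies \eqref{SCHAUDER}. By interpolation, the convergence holds in $|\cdot|_{i,m'}$ for every $m'<\bar m$. By mollifying $G$, \eqref{SCHAUDER} extends to all $G$ with finite seminorms $[G]_{i,a}$.

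\emph{Proof of (i).} Write \eqref{ITO} with the approximations of $\tilde\sL$ in place of $\sL^n$. Let $n\to\infty$ and then remove the mollification of $G$. We obtain the Duhamel formula
\begin{equation}\label{DUHAMEL}
\E G(X_t)-\E G(\tilde X_t)=\int_0^t\E\big[(\sL_s-\tilde\sL_s)\tilde P_{s,t}G(X_s)\big]\,ds .
\end{equation}
The claim follows from \eqref{SCHAUDER}, because $\sum_iM_i=2\sum_i|G|_{i,a}$.

\emph{Proof of (ii).} Since $X^{(n)}_t\to X_t$ in law, we may assume that the coefficients are regular and $G$ is smooth. Write
$$G(X_t)-\E G(X_t)=\big(V_t(X_0)-\E V_t(X_0)\big)+\mathcal M_t,\qquad\mathcal M_s=V_{t-s}(X_s)-V_t(X_0).$$
By \eqref{SCHAUDER}, $\osc_iV\lesssim M/N$. The first term is therefore subgaussian with variance factor $CM^2/N$, by the bounded differences inequality. The martingale $\mathcal M$ has jumps bounded by $CM/N$, as only one particle jumps at a time. By interpolation, $|V|_{i,\bar m/2}^2\lesssim\osc_iV\,|V|_{i,\bar m}$. Since $\alpha<\bar m<2$,
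$$\la\mathcal M\ra_t\lesssim\sum_{i=1}^N\int_0^t|V_\tau|^2_{i,\bar m/2}\,d\tau\int_{\R^d}\frac{1\wedge|z|^{\bar m}}{|z|^{d+\alpha}}\,dz\lesssim\frac{M^2}N .$$
A martingale with jumps bounded by $J$ and predictable bracket bounded by $v$ satisfies $\P(|\mathcal M_t|\ge u)\le2\exp\big(-\frac{u^2}{2(v+Ju)}\big)$ \cite[Lemma 2.1]{vdG95}. As $|G(X_t)-\E G(X_t)|\le M$, only $u\le M$ matters, and (ii) follows.\qed

\subsection{Smoothing for one particle}
We use the following commutator estimate \cite[Lemma 2.3]{CZZ21}: for $0<\delta<\beta$ and $j\ge-1$,
\begin{equation}\label{COMM}
\|\Delta_j(ff')-f\Delta_jf'\|_\infty\lesssim2^{-j\delta}\|f\|_\beta\|f'\|_{\delta-\beta}.
\end{equation}

\begin{prop}\label{PROP_SMOOTH}
Let $N=1$ and let the coefficient be admissible. Let $-\zeta<a\le a'<\alpha+\beta$ with $a'-a<\alpha$. Then, for bounded uniformly continuous $h$,
$$\|P_{s,t}h\|_{a'}\lesssim(t-s)^{-(a'-a)/\alpha}\|h\|_a .$$
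\end{prop}

\begin{proof}
By the approximation above, we may assume that the coefficient is regular and $h$ is smooth. Choose $\delta$ with $(a'-\alpha)_+<\delta<\beta\wedge(a+\zeta)$. Then choose $\bar m>m$ so close to $m$ that $e:=\bar m-\beta+\delta$ satisfies $e-a<\alpha$ and $e-\delta<\alpha$.

Let $V$ solve \eqref{BACK} with $G=h$. By \eqref{COMM} and \eqref{DTHETA}, $\|[\Delta_j,\sL]V\|_\infty\lesssim2^{-j\delta}\|V\|_e$. Apply Lemma \ref{LEM_MAX} to $\Delta_jV$, with $\kappa=0$ if $j=-1$. For $a''\in\{e,a'\}$ we get
$$\|V_\tau\|_{a''}\lesssim\tau^{-(a''-a)_+/\alpha}\|h\|_a+\int_0^\tau(\tau-s)^{-(a''-\delta)_+/\alpha}\|V_s\|_e\,ds .$$
For $a''=e$, Gronwall's lemma gives $\|V_\tau\|_e\lesssim\tau^{-(e-a)_+/\alpha}\|h\|_a$. For $a''=a'$, the integral is then bounded by $C\tau^{\chi/\alpha}\|h\|_a$, with $\chi=\alpha-(a'-\delta)_+-(e-a)_+$. If one of the two positive parts vanishes, then $\chi>0$. Otherwise $\chi=(\alpha+\beta-\bar m)-(a'-a)>-(a'-a)$. In both cases the claim follows.
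\end{proof}

\section{Decoupling of a tagged particle}\label{SEC_CAVITY}

\subsection{Norms of random fields}
By a \emph{random field} we mean a measurable family of functions $W(\omega,\cdot)$ on $\R^d$ which is bounded in some H\"older space of positive exponent. For $a\in\R$ and $p\ge2$, set
$$\|W\|_{a,p}=\sup_{j\ge-1}2^{ja}\sup_{y\in\R^d}\|\Delta_jW(y)\|_{L^p(\Omega)}.$$
The supremum over $y$ is outside the expectation. This is what allows us to work on the whole space.

By duality, $\|W\|_{a,p}$ is the supremum of $\|\E[YW]\|_a$ over the unit ball of $L^{p/(p-1)}(\Omega)$. Hence the second bound in \eqref{DTHETA}, and Proposition \ref{PROP_SMOOTH} for a deterministic coefficient, hold for these norms. The usual product estimates \cite[Theorems 2.82 and 2.85]{BCD11} are proved using only pointwise products and convolutions with integrable kernels. With H\"older's inequality on $\Omega$, the same proofs give
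\begin{equation}\label{PROD}
\|WW'\|_{\pm\gamma,p}\lesssim\|W\|_{\gamma_1,2p}\|W'\|_{\pm\gamma,2p},\qquad0<\gamma<\gamma_1 .
\end{equation}
The following lemma, proved in the Appendix, requires no independence between $\pi$ and $W$.

\begin{lem}\label{LEM_PAIR}
Let $\gamma_1\ge0$ and $a>-\gamma_1$. For all large $p$, the following holds. Let $\pi$ be a random probability measure on $\R^d$ such that, almost surely,
$$\|\Delta_j\pi\|_{L^1}\le M2^{-j\gamma_1}\quad(j\ge-1),\qquad\int(1+|y-x_0|)^{\alpha/2}\pi(dy)\le C_0,$$
for some constants $M\ge1$, $C_0$ and $x_0\in\R^d$. Then $\E|\la\pi,W\ra|\le CM\|W\|_{a,p}$ for every random field $W$, where $C$ does not depend on $M$ or $x_0$.
\end{lem}

\subsection{Proof of Proposition \ref{PROP_DEC}}
We may take $M=1$. By the choice of $r$, we have $(2r-1)\alpha_0<2\zeta$. Fix $\varepsilon>0$ so small that
\begin{equation}\label{PARAM}
\gamma:=\zeta-2\varepsilon>0,\qquad\gamma_1:=\zeta-\varepsilon,\qquad\bar m:=m+\varepsilon<2,\qquad(2r-1)(\alpha_0+2\varepsilon)<2\gamma .
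\end{equation}
Fix $p$ such that Lemma \ref{LEM_PAIR} applies to the pairs $(\gamma_1,-\gamma)$ and $(0,\gamma)$.

\medskip\noindent\emph{Step 1: reduction to a random environment.} By \eqref{TAME}, the functions $G(x_1;\hat x)$ and $\la\nu_t,G(\cdot;\hat x)\ra$ both satisfy $\sum_i[\,\cdot\,]_{i,\beta}\lesssim1$. By \eqref{CAVITY}, we may replace $X$ by $\tilde X$ in both terms of the statement, at a cost $O(1/N)$.

The cavity system can be built in two stages. First run the autonomous system $(\tilde X^2,\dots,\tilde X^N)$, which we call the environment and denote by $\omega$. Then, given $\omega$, run particle $1$ with the one-particle coefficient $c(s,y,\tilde\mu_s(\omega))$. This coefficient is admissible, with a constant independent of $\omega$. Almost surely, particle $1$ does not jump at a jump time of the environment. So the resulting process solves the martingale problem for $(\tilde c_i)$, and it has the law of $\tilde X$ by uniqueness.

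Fix $x_0\in\R^d$. Let $\pi_t$ be the law at time $t$, given $\omega$, of particle $1$ started from $x_0$. Let $\bar P_{s,t}$ be the transition operators for the coefficient $\bar c$, and let $\bar\pi_t=\bar P_{0,t}(x_0,\cdot)$. Since $\nu_t=\int\bar\pi_t\,\mu(dx_0)$, it suffices to prove, uniformly in $x_0$, that
\begin{equation}\label{GOAL}
|\E\la\pi_t-\bar\pi_t,\mathbf G\ra|\lesssim e_N(t),\qquad\text{where }\mathbf G(y):=G(y;\tilde X^2_t,\dots,\tilde X^N_t).
\end{equation}

\medskip\noindent\emph{Step 2: fluctuations of the environment.} Let $a=\beta-\gamma_1=\alpha_0+\varepsilon$. If $\hat x$ and $\hat x'$ differ only in the coordinate $l$, then \eqref{TAME} gives
$$|\Delta_jG(y;\hat x)-\Delta_jG(y;\hat x')|\lesssim\frac1N\min\big(2^{-j},|x_l-x_l'|\wedge1\big)^\beta\le\frac{2^{-j\gamma_1}}N(|x_l-x_l'|\wedge1)^a .$$
Proposition \ref{PROP_STAB}(ii) therefore yields
\begin{equation}\label{FIELD_G}
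\|\mathbf G-\E\mathbf G\|_{\gamma_1,q}\lesssim N^{-1/2}\qquad\text{for every }q<\infty .
\end{equation}
By \A{H${}_1$}, $(y,\hat x)\mapsto c(s,y,\mu^{\hat x},\vartheta)$ is tame of bounded size. So the centred fields
$$\Xi_s^\vartheta(y):=c(s,y,\tilde\mu_s,\vartheta)-\bar c(s,y,\vartheta)$$
satisfy the same bound, uniformly in $(s,\vartheta)$. Let $B_s=\int\Xi^\vartheta_sD_\vartheta\,\Lambda(d\vartheta)$ be the difference between the two one-particle generators. By \eqref{PROD} and \eqref{DTHETA},
\begin{equation}\label{BS}
\|B_sW\|_{\pm\gamma,q}\lesssim N^{-1/2}\|W\|_{\bar m\pm\gamma,2q}.
\end{equation}
For each fixed $\omega$, formula \eqref{DUHAMEL} reads
\begin{equation}\label{QUENCHED}
\la\pi_t-\bar\pi_t,h\ra=\int_0^t\la\pi_s,B_s\bar P_{s,t}h\ra\,ds,\qquad h\in\cC^\beta .
\end{equation}
As this is a pathwise identity, $h$ may depend on $\omega$.

\medskip\noindent\emph{Step 3: regularity of the conditional law.} Apply Proposition \ref{PROP_SMOOTH} with $(a,a')=(-\gamma_1,\varepsilon)$, for fixed $\omega$. We get
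$$|\la\pi_t,\Delta_jh\ra|\lesssim t^{-\zeta/\alpha}2^{-j\gamma_1}\|h\|_\infty,\qquad\text{that is,}\qquad\|\Delta_j\pi_t\|_{L^1}\lesssim t^{-\zeta/\alpha}2^{-j\gamma_1}.$$
The generator maps $y\mapsto(1+|y-x_0|^2)^{\alpha/4}$ to a bounded function, so the moment condition of Lemma \ref{LEM_PAIR} holds. The same is true for $\bar\pi_t$. The lemma, used with the pairs $(\gamma_1,-\gamma)$ and $(0,\gamma)$, gives
\begin{equation}\label{PAIR}
\E|\la\pi_t,W\ra|+\E|\la\bar\pi_t,W\ra|\lesssim\min\big(t^{-\zeta/\alpha}\|W\|_{-\gamma,p},\ \|W\|_{\gamma,p}\big).
\end{equation}

\medskip\noindent\emph{Step 4: response to the environment.} We claim that, for every random field $W$,
\begin{equation}\label{KEY}
\E|\la\pi_t-\bar\pi_t,W\ra|\lesssim N^{1/2}e_N(t)\,\|W\|_{\gamma,2p}.
\end{equation}
Assume $\|W\|_{\gamma,2p}=1$. By \eqref{PAIR}, the left-hand side is $O(1)$. It remains to bound it by $Ct^{-\zeta/\alpha}N^{1/2-r}$. We estimate each block in two ways. First, \eqref{PAIR} gives
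$$\E|\la\pi_t-\bar\pi_t,\Delta_jW\ra|\lesssim t^{-\zeta/\alpha}2^{-2j\gamma}.$$
Second, we use \eqref{QUENCHED}, \eqref{PAIR} and \eqref{BS}, and then Proposition \ref{PROP_SMOOTH} with $a=\alpha_0+2\varepsilon-\gamma$ and $a'=\bar m-\gamma=a+\alpha-\varepsilon$:
\begin{align*}
\E|\la\pi_t-\bar\pi_t,\Delta_jW\ra|&\lesssim N^{-1/2}\int_0^ts^{-\zeta/\alpha}\|\bar P_{s,t}\Delta_jW\|_{\bar m-\gamma,2p}\,ds\\
&\lesssim N^{-1/2}\,2^{j(\alpha_0+2\varepsilon-2\gamma)}\int_0^ts^{-\zeta/\alpha}(t-s)^{-1+\varepsilon/\alpha}\,ds .
\end{align*}
The last integral is $O(t^{-\zeta/\alpha})$. Since $\min(1,u)\le u^{2r-1}$, the two bounds together give
$$\E|\la\pi_t-\bar\pi_t,W\ra|\lesssim t^{-\zeta/\alpha}\sum_{j\ge-1}2^{-2j\gamma}\min\big(1,N^{-1/2}2^{j(\alpha_0+2\varepsilon)}\big)\lesssim t^{-\zeta/\alpha}N^{1/2-r},$$
by the last condition in \eqref{PARAM}. This proves \eqref{KEY}. This sum is where the threshold $\frac32(1-\alpha)$ enters the proof.

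\medskip\noindent\emph{Step 5: conclusion.} Write $\mathbf G=h+(\mathbf G-h)$ with $h=\E\mathbf G$, so that $\|h\|_{\cC^\beta}\le1$. By \eqref{KEY} and \eqref{FIELD_G}, the term $\mathbf G-h$ contributes $O(e_N(t))$ to \eqref{GOAL}.

For the deterministic part, put $W_s=B_s\bar P_{s,t}h$. This field is centred and $\bar\pi_s$ is deterministic, so $\E\la\bar\pi_s,W_s\ra=0$. Hence \eqref{QUENCHED} gives
$$\E\la\pi_t-\bar\pi_t,h\ra=\int_0^t\E\la\pi_s-\bar\pi_s,W_s\ra\,ds .$$
We have $\bar m+\gamma=\alpha+\beta-\varepsilon$. By \eqref{BS} and Proposition \ref{PROP_SMOOTH},
$$\|W_s\|_{\gamma,2p}\lesssim N^{-1/2}\|\bar P_{s,t}h\|_{\alpha+\beta-\varepsilon}\lesssim N^{-1/2}(t-s)^{-1+\varepsilon/\alpha}.$$
By \eqref{KEY} and \eqref{EN}, the integral is $O(e_N(t))$. This proves \eqref{GOAL}.\qed

\section{An equation with an anomalous rate}\label{SEC_LOW}

We prove Theorem \ref{THM_LOW}. We normalize $Z$ by $\E e^{i\xi\cdot Z_t}=e^{-t|\xi|^\alpha}$, so that each coordinate is a one-dimensional stable process with the same normalization.

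\subsection{The coefficients}
Let $T_0\in(0,1)$ be small and let $1\le\lambda_0<\lambda_1<\cdots$; both are chosen below. Put $t_n=T_0(1-2^{-n})$ and $I_n=[t_n,t_{n+1})$, and let $J_n$ be the second half of $I_n$. For $u\in\R$, define
$$f(t,u)=\sum_{n\ge0}\mathbf 1_{I_n}(t)\lambda_n^{-\beta}\sin(\lambda_nu),\qquad H(t,u)=\sum_{n\ge0}\mathbf 1_{J_n}(t)\lambda_n^{-\beta}\cos(\lambda_nu).$$
Under $\mu$, the first coordinate is uniform on $[-\pi,\pi]$ and the others vanish. Let $\rho_t$ be the law at time $t$ of the one-dimensional stable driven SDE with drift $f$ and this uniform initial law. Since $f$ is odd, $\rho_t$ is symmetric. Set
$$b_1(t,x,\nu)=f(t,x_1)+\int\sin y_1\,\nu(dy),\qquad b_2(t,x,\nu)=\int H(t,y_1)\,\nu(dy)-\la\rho_t,H(t,\cdot)\ra,$$
and $b_q=0$ for $q\ge3$. If $d=1$, we keep only $b_1$.

Assumption \A{A${}_S$} holds with constants independent of $T_0$ and $(\lambda_n)$. In the limit equation both interaction terms vanish. So the first coordinate has law $\rho_t$, and the second one is a free stable process.

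Let $U^l$ be the first coordinate of particle $l$, and $\rho^N_t$ the empirical measure of the $U^l_t$. Put $\epsilon_t=\la\rho^N_t,\sin\ra$. By It\^o's formula,
$$d\epsilon_t=\big(-\epsilon_t+\epsilon_t\la\rho^N_t,\cos\ra+\la\rho^N_t,f(t,\cdot)\cos\ra\big)dt+d\mathcal M_t,\qquad d\la\mathcal M\ra_t\lesssim dt/N .$$
The functions $\sin$ and $f\cos$ are odd. By \eqref{FLUCT}, the drift above is therefore $O(N^{-1/2})$ in $L^2$. Hence
\begin{equation}\label{EPS}
\|\epsilon_t-\epsilon_0\|_{L^2}\le C_1\sqrt{T_0/N},\qquad t\le T_0,
\end{equation}
with $C_1$ independent of $T_0$ and $(\lambda_n)$. We fix $T_0$ such that $2C_1\sqrt{T_0}\le1/10$.

\subsection{One frequency}
Fix $n$, and write
$$\lambda=\lambda_n,\qquad N=N_n:=\lceil\lambda^{2(1-\alpha)}\rceil,\qquad Q=\lambda^{1-\alpha-\beta}.$$
In this subsection, $o(\cdot)$ refers to $\lambda\to\infty$ with $n$ fixed. We have $Q=o(1)$ by \A{L}, and $N^{-1/2}=o(Q)$ because $\beta<2(1-\alpha)$.

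Let $z_k(t)=\int e^{ik\lambda u}\rho^N_t(du)$. On $I_n$, for $k=1,2$,
\begin{equation}\label{MODES}
dz_k=\big(-(k\lambda)^\alpha+ik\lambda\epsilon_t\big)z_k\,dt+\frac{k\lambda^{1-\beta}}2(z_{k+1}-z_{k-1})\,dt+d\mathcal M^k,
\end{equation}
where $z_0=1$, and the bracket of $\mathcal M^k$ grows at rate at most $C\lambda^\alpha/N$. The term $ik\lambda\epsilon_t$ does not affect moduli. So, if $z$ solves \eqref{MODES} with the second term replaced by $S_t\,dt$, then
\begin{equation}\label{ENERGY}
\frac d{dt}\E|z|^2\le-\lambda^\alpha\E|z|^2+\lambda^{-\alpha}\E|S|^2+C\lambda^\alpha/N .
\end{equation}
For $k=2$ this gives $\E|z_2(t)|^2\lesssim e^{-\lambda^\alpha(t-t_n)}+Q^2$. Now set
$$\Gamma(t)=-\frac{\lambda^{1-\beta}}2\int_{t_n}^t\exp\Big(-\lambda^\alpha(t-s)+i\lambda\int_s^t\epsilon_v\,dv\Big)ds .$$
Then $z_1-\Gamma$ satisfies \eqref{ENERGY} with $S=\lambda^{1-\beta}z_2/2$. Hence, uniformly in $t\in J_n$,
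$$\E|z_1(t)-\Gamma(t)|^2\lesssim Q^4+1/N+o(Q^2)=o(Q^2).$$
The Fourier coefficients of $\rho_t$ satisfy \eqref{MODES} with $\epsilon=0$ and no martingale term, so the same approximation holds for them. Taking real parts and subtracting, we obtain for $t\in J_n$
$$\E\la\rho^N_t-\rho_t,\cos(\lambda\,\cdot)\ra=\frac{\lambda^{1-\beta}}2\int_{t_n}^te^{-\lambda^\alpha(t-s)}\,\E\Big[1-\cos\Big(\lambda\int_s^t\epsilon_v\,dv\Big)\Big]ds+o(Q).$$
The integrand is non-negative. Consider $s=t-u\lambda^{-\alpha}$ with $u\in[1,2]$. By \eqref{EPS}, $\lambda\int_s^t\epsilon_v\,dv$ is within $1/10$ of $u\lambda^{1-\alpha}\epsilon_0$ in $L^2$. By the central limit theorem, $\lambda^{1-\alpha}\epsilon_0$ converges in law to a centred Gaussian variable of variance $1/2$. For such $s$, the expectation is thus at least $1-e^{-1/4}-1/10-o(1)$, which exceeds $1/10$ for large $\lambda$.

Since $\lambda^{-\beta}Q\ge N^{-\rr}$, there is $c_1>0$, independent of $n$, such that for $\lambda_n$ large enough
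\begin{equation}\label{ONEFREQ}
\E\la\rho^N_t-\rho_t,H(t,\cdot)\ra\ge c_1N^{-\rr},\qquad t\in J_n,\quad N=N_n .
\end{equation}
The functions $H(t,\cdot)$ are bounded in $\cC^\beta$ and $J_n\subset[T_0/4,1]$. By exchangeability, this proves the second assertion of Theorem \ref{THM_LOW}.

\subsection{A smooth test function}
Let $d\ge2$. At time $1$, the second coordinate of particle $l$ equals $Y^l+D$. Here the $Y^l$ are i.i.d.\ and symmetric with $\E\cos Y^l=e^{-1}$, and
$$D=\int_0^{T_0}\la\rho^N_t-\rho_t,H(t,\cdot)\ra\,dt .$$
By \eqref{FLUCT}, $\|D\|_{L^2}\lesssim N^{-1/2}$. We have $\la\mu_1,h\ra=0$ for $h(x)=\sin x_2$. By exchangeability and the Cauchy--Schwarz inequality,
\begin{align*}
\E h(X^1_1)&=\E\Big[(\cos D-1)\frac1N\sum_l\sin Y^l\Big]+\E\Big[\sin D\,\frac1N\sum_l\cos Y^l\Big]\\
&=e^{-1}\,\E D+O(1/N).
\end{align*}

Take $N=N_n$ and split the integral defining $\E D$ into three parts.
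\begin{itemize}
\item By \eqref{ONEFREQ}, the interval $I_n$ contributes at least $c_1T_02^{-n-2}N^{-\rr}$.
\item On $[0,t_n)$, the coefficients satisfy \A{A${}_S$} with any exponent $\beta'\in(\beta,1)$, with constants depending on $\lambda_0,\dots,\lambda_{n-1}$. The exponent \eqref{RATE} for $\beta'$ is larger than $\rr$, because $\rr<1$. By \eqref{WEAK}, this interval contributes at most $C_nN^{-r'}$ in absolute value. Here $r'>\rr$, and $C_n$ does not depend on $\lambda_n,\lambda_{n+1},\dots$.
\item The interval $[t_{n+1},T_0)$ contributes at most $2\lambda_{n+1}^{-\beta}$ in absolute value.
\end{itemize}
Choose the $\lambda_n$ inductively, so large that \eqref{ONEFREQ} holds and $\lambda_{n+1}^{-\beta}\le1/N_n$. Then
$$\E h(X^1_1)-\la\mu_1,h\ra\ge e^{-1}c_1T_02^{-n-2}N_n^{-\rr}-C_nN_n^{-r'}-C/N_n .$$
If each $\lambda_n$ is large enough given the previous ones, the right-hand side exceeds $N_n^{-\rr}/\log N_n$. This completes the proof of Theorem \ref{THM_LOW}.\qed

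\appendix

\section{Proofs of the technical lemmas}

\subsection{Proof of Lemma \ref{LEM_MAX}}
We first show that there are $\delta_0,c_2>0$, depending only on $(d,\alpha,K)$, with the following property. Let $0\le k\le K$ satisfy condition (a) of Definition \ref{DEF_ADM}. Let $f$ be bounded, with spectrum in $\mathcal A_j$ and $f(0)\ge(1-\delta_0)\|f\|_\infty$. Then
\begin{equation}\label{WZ}
\int_{\R^d}D_zf(0)\,k(z)\,\frac{dz}{|z|^{d+\alpha}}\le-c_22^{\alpha j}\|f\|_\infty .
\end{equation}
By scaling, we may take $j=0$ and $\|f\|_\infty=1$. If the claim fails, there are $f_n,k_n$ such that $f_n(0)\to1$ and the integrals have a non-negative lower limit. By Bernstein's inequality, all derivatives of the $f_n$ are uniformly bounded. Along a subsequence, $f_n\to f$ in $\cC^2_{\rm loc}$ and $k_n\to k$ weakly-$*$ in $L^\infty$. Then $|f|\le1=f(0)$, the spectrum of $f$ lies in $\mathcal A_0$, and $k\ge0$ is positive on a set of positive measure.

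The integrals converge, because $|D_zf_n(0)|\lesssim1\wedge|z|^2$. The limit integral is thus non-negative, while $D_zf(0)\le0$ for all $z$. Hence $f=1$ on a set of positive measure. Having compact spectrum, $f$ is real analytic, so $f\equiv1$. This contradicts $0\notin\mathcal A_0$ and proves \eqref{WZ}.

Now let $M(\tau)=\|v_\tau\|_\infty$, which is a Lipschitz function. Fix $\tau$ and let $\eta\downarrow0$. Changing the sign of $v$ if needed, pick $x$ with $v_{\tau+\eta}(x)\ge M(\tau+\eta)-\eta^2$. Then $v_\tau(x)\ge M(\tau)-O(\eta)$. Since $v_\tau\in\cC^2_b$, it follows that
$$|\nabla v_\tau(x)|=O(\sqrt\eta),\qquad D^l_zv_\tau(x)\le C(\eta\wedge|z|^2)\quad\text{for all }l,z .$$
So every drift term and every jump term of $\sL_sv_\tau(x)$ is at most $o(1)$, uniformly in $s$. In the localized case, if $M(\tau)>0$, we apply \eqref{WZ} to the $i$-th section through $x$. The $i$-th jump term is then at most $-\frac12c_22^{\alpha j}M(\tau)$.

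In all cases $\sL_sv_\tau(x)\le-\kappa M(\tau)+o(1)$, with $c_0=c_2/2$. As $\|v_s-v_\tau\|_{\cC^2_b}=O(\eta)$ for $s\in[\tau,\tau+\eta]$, the equation gives
$$M(\tau+\eta)\le M(\tau)-\kappa\eta M(\tau)+\int_\tau^{\tau+\eta}\|R_s\|_\infty\,ds+o(\eta).$$
Thus $M'\le-\kappa M+\|R\|_\infty$ almost everywhere, and the lemma follows.\qed

\subsection{Proof of Lemma \ref{LEM_PAIR}}
Let $\varrho(y)=1+|y-x_0|$ and $\pi_j=\sum_{|j'-j|\le1}\Delta_{j'}\pi$. Then $\la\pi,\Delta_jW\ra=\int\pi_j\,\Delta_jW\,dy$, and almost surely
$$\|\pi_j\|_{L^1}\lesssim M2^{-j\gamma_1},\qquad\|\pi_j\|_\infty\lesssim2^{jd},\qquad\int|\pi_j|\varrho^{\alpha/2}\,dy\lesssim1 .$$
By H\"older's inequality,
$$|\la\pi,\Delta_jW\ra|\le\Big(\int|\Delta_jW|^p\varrho^{-d-1}dy\Big)^{\frac1p}\,\|\pi_j\|_\infty^{\frac1p}\Big(\int|\pi_j|\,\varrho^{\frac{d+1}{p-1}}dy\Big)^{1-\frac1p}.$$
The expectation of the first factor is at most $C2^{-ja}\|W\|_{a,p}$. Take $p$ so large that $e:=\frac{2(d+1)}{\alpha(p-1)}<1$. By H\"older's inequality again, the last integral is at most $C(M2^{-j\gamma_1})^{1-e}$. Therefore
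$$\E|\la\pi,\Delta_jW\ra|\lesssim M\,2^{-j(a+\gamma_1-\delta_p)}\|W\|_{a,p},$$
where $\delta_p\to0$ as $p\to\infty$. Since $a+\gamma_1>0$, this is summable in $j$ for large $p$. Finally, $W=\sum_j\Delta_jW$ with uniform convergence, because $W$ is H\"older continuous.\qed

\begin{thebibliography}{MMW15}

\bibitem[AL26]{AL26} M.~Arnese and D.~Lacker. Sharp propagation of chaos for mean field Langevin dynamics, control, and games. arXiv:2603.10988, 2026.

\bibitem[BCD11]{BCD11} H.~Bahouri, J.-Y.~Chemin and R.~Danchin. \emph{Fourier analysis and nonlinear partial differential equations}. Springer, 2011.

\bibitem[Cav22]{Cav22} T.~Cavallazzi. Quantitative weak propagation of chaos for stable-driven McKean--Vlasov SDEs. arXiv:2212.01079, 2022.

\bibitem[CDJS23]{CDJS23} P.~Cardaliaguet, S.~Daudin, J.~Jackson and P.~E.~Souganidis. An algebraic convergence rate for the optimal control of McKean--Vlasov dynamics. \emph{SIAM J. Control Optim.}, 61, 2023.

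\bibitem[CF21]{CF21} P.-E.~Chaudru de Raynal and N.~Frikha. From the backward Kolmogorov PDE on the Wasserstein space to propagation of chaos for McKean--Vlasov SDEs. \emph{J. Math. Pures Appl.}, 156, 2021.

\bibitem[CST22]{CST22} J.-F.~Chassagneux, L.~Szpruch and A.~Tse. Weak quantitative propagation of chaos via differential calculus on the space of measures. \emph{Ann. Appl. Probab.}, 32, 2022.

\bibitem[CZZ21]{CZZ21} Z.-Q.~Chen, X.~Zhang and G.~Zhao. Supercritical SDEs driven by multiplicative stable-like L\'evy processes. \emph{Trans. Amer. Math. Soc.}, 374:7621--7655, 2021.

\bibitem[DH24]{DH24} C.-S.~Deng and X.~Huang. Well-posedness for McKean--Vlasov SDEs driven by multiplicative stable noises. arXiv:2401.11384, 2024.

\bibitem[EK86]{EK86} S.~N.~Ethier and T.~G.~Kurtz. \emph{Markov processes: characterization and convergence}. Wiley, 1986.

\bibitem[ElJ26]{ElJ26} H.~El Jeddaoui. McKean--Vlasov flights without moments: well-posedness, propagation of chaos and a critical threshold for law-dependent jumps. arXiv:2611.02859, 2026.

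\bibitem[FKM21]{FKM21} N.~Frikha, V.~Konakov and S.~Menozzi. Well-posedness of some non-linear stable driven SDEs. \emph{Discrete Contin. Dyn. Syst.}, 41:849--898, 2021.

\bibitem[Hao25]{Hao25} Z.~Hao. Strong and weak well-posedness of McKean--Vlasov SDEs driven by $\alpha$-stable processes under unified condition. arXiv:2508.01895, 2025.

\bibitem[Hen81]{Hen81} D.~Henry. \emph{Geometric theory of semilinear parabolic equations}. Lecture Notes in Math. 840, Springer, 1981.

\bibitem[HRW24]{HRW24} Z.~Hao, C.~Ren and M.~Wu. Supercritical McKean--Vlasov SDE driven by cylindrical $\alpha$-stable process. arXiv:2410.18611, 2024.

\bibitem[JMW08]{JMW08} B.~Jourdain, S.~M\'el\'eard and W.~A.~Woyczy\'nski. Nonlinear SDEs driven by L\'evy processes and related PDEs. \emph{ALEA Lat. Am. J. Probab. Math. Stat.}, 4:1--29, 2008.

\bibitem[JT21]{JT21} B.~Jourdain and A.~Tse. Central limit theorem over non-linear functionals of empirical measures with applications to the mean-field fluctuation of interacting diffusions. \emph{Electron. J. Probab.}, 26, 2021.

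\bibitem[JW18]{JW18} P.-E.~Jabin and Z.~Wang. Quantitative estimates of propagation of chaos for stochastic systems with $W^{-1,\infty}$ kernels. \emph{Invent. Math.}, 214, 2018.

\bibitem[Lac23]{Lac23} D.~Lacker. Hierarchies, entropy, and quantitative propagation of chaos for mean field diffusions. \emph{Probab. Math. Phys.}, 4, 2023.

\bibitem[MMW15]{MMW15} S.~Mischler, C.~Mouhot and B.~Wennberg. A new approach to quantitative propagation of chaos for drift, diffusion and jump processes. \emph{Probab. Theory Related Fields}, 161, 2015.

\bibitem[MPV87]{MPV87} M.~M\'ezard, G.~Parisi and M.~A.~Virasoro. \emph{Spin glass theory and beyond}. World Scientific, 1987.

\bibitem[SX23]{SX23} R.~Song and L.~Xie. Weak and strong well-posedness of critical and supercritical SDEs with singular coefficients. \emph{J. Differential Equations}, 362, 2023.

\bibitem[Szn91]{Szn91} A.-S.~Sznitman. Topics in propagation of chaos. In Lecture Notes in Math. 1464, Springer, 1991.

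\bibitem[TTW74]{TTW74} H.~Tanaka, M.~Tsuchiya and S.~Watanabe. Perturbation of drift-type for L\'evy processes. \emph{J. Math. Kyoto Univ.}, 14, 1974.

\bibitem[vdG95]{vdG95} S.~van de Geer. Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes. \emph{Ann. Statist.}, 23, 1995.

\bibitem[WZ11]{WZ11} H.~Wang and Z.~Zhang. A frequency localized maximum principle applied to the 2D quasi-geostrophic equation. \emph{Comm. Math. Phys.}, 301, 2011.

\end{thebibliography}

\end{document}
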